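\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}

\title[Weak 1-completeness via the distance function]{Weak 1-completeness of bounded symmetric domain bundles via the distance function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Seo proved that a bundle of bounded symmetric domains over a compact K\"ahler manifold is weakly 1-complete if its monodromy is reductive. That proof computes a Levi form separately for the different types of domains. We give a short proof which needs neither the classification nor a formula for the Bergman kernel: the squared fiberwise distance from a pluriharmonic section is a smooth plurisubharmonic exhaustion function.
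\end{abstract}

\maketitle

\section{Introduction}

A complex manifold is called {\it weakly 1-complete} when it carries an exhaustion function that is $C^\infty$ and plurisubharmonic (psh). This note concerns the existence of such functions on flat bundles.

Let $M$ be a connected compact K\"ahler manifold with universal cover $\widetilde M$, and let $\Omega$ be a bounded symmetric domain, not necessarily irreducible. A homomorphism $\rho$ from $\pi_1(M)$ to the group $\Aut(\Omega)$ of biholomorphisms of $\Omega$ determines the bundle
\[
M\times_\rho\Omega:=(\widetilde M\times\Omega)/\pi_1(M),
\qquad \gamma(\xi,w)=(\gamma\xi,\rho(\gamma)w).
\]
As in \cite{Seo}, we call $\rho$ {\it reductive} if the representation $\Ad\circ\rho$ on the Lie algebra of $\Aut(\Omega)$ is completely reducible. Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Seo \cite{Seo}]\label{main}
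If $\rho\colon\pi_1(M)\to\Aut(\Omega)$ is reductive, then $E=M\times_\rho\Omega$ is weakly 1-complete.
\end{theorem}

The question goes back to disc bundles. Diederich and Forn\ae ss \cite{DF} found one over a Hopf surface with no psh exhaustion function, and Diederich and Ohsawa \cite{DO85} showed that this cannot happen over a compact K\"ahler base. When there is a $\rho$-equivariant pluriharmonic map $h\colon\widetilde M\to\Omega$, the exhaustion used in \cite{DO85} and in \cite{Seo} is, up to a constant factor,
\begin{equation}\label{kernel}
\log\frac{K_\Omega(h(\xi),h(\xi))\,K_\Omega(w,w)}{|K_\Omega(h(\xi),w)|^2},
\end{equation}
where $K_\Omega$ is the Bergman kernel. The work lies in showing that \eqref{kernel} is psh. In \cite[\S\S3--4]{Seo} this is done type by type, by differentiating the explicit kernels at points of a maximal polydisc. The recent papers on ball bundles by Adachi, Lee and Seo \cite{ALS} and by Takakura \cite{Takakura} also rely on the explicit kernel.

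The map $h$ comes from the following classical result, which is the starting point of \cite{Seo} as well. It is the only deep theorem that we use.

\begin{theorem}[Corlette \cite{Corlette}, Siu \cite{Siu}, Sampson \cite{Sampson}; see also \cite{Toledo}]\label{CSS}
Let $M$ be a compact K\"ahler manifold, $N$ a Riemannian symmetric space of non-compact type, and $G$ the identity component of the isometry group of $N$. Let $\rho\colon\pi_1(M)\to G$ be a homomorphism with $\Ad\circ\rho$ completely reducible. Then there is a smooth pluriharmonic map $h\colon\widetilde M\to N$ such that $h(\gamma\xi)=\rho(\gamma)h(\xi)$ for all $\gamma\in\pi_1(M)$ and $\xi\in\widetilde M$.
\end{theorem}

Here Corlette's theorem provides an equivariant harmonic map, and the Siu--Sampson theorem says that it is pluriharmonic.

We replace \eqref{kernel} by
\[
\psi(\xi,w):=d(h(\xi),w)^2,
\]
where $d$ is the Bergman distance. Along a holomorphic disc in $\widetilde M\times\Omega$, both $h(\xi)$ and $w$ are harmonic maps to $\Omega$. In non-positive curvature the squared distance between two harmonic maps is subharmonic, so $\psi$ is psh. Sections \ref{prelim} and \ref{distance} prove these two statements, and Section \ref{reductive} deduces Theorem \ref{main}.

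The ingredients are well known. The subharmonicity just mentioned comes from the uniqueness theory of harmonic maps; see Schoen and Yau \cite{SY}, and the earlier work of Hartman \cite{Hartman}. The squared distance from a pluriharmonic map to a fixed point is a standard psh function on covering spaces (see for example \cite{Liu}). On affine bundles, the squared Hermitian distance from a section has been used as an exhaustion; see \cite{DO82}, \cite[\S5]{Seo} and \cite{Takakura}. What we add is the observation that the Schoen--Yau argument applies to the pair $(h(\xi),w)$ on the total space and makes the kernel computations unnecessary. We are not aware of an earlier proof of Theorem \ref{main} along these lines.

\section{Preliminaries}\label{prelim}

A {\it Hadamard manifold} is a complete, simply connected Riemannian manifold of non-positive sectional curvature. With its Bergman metric, $\Omega$ is a Hermitian symmetric space of non-compact type, and in particular a K\"ahler Hadamard manifold. The group $\Aut(\Omega)$ acts by isometries and contains the identity component $G$ of the isometry group as a normal subgroup of finite index. These facts can be found in \cite[Chapters IV, V and VIII]{Helgason}, and we need nothing else about $\Omega$.

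Let $\Delta$ be the unit disc with coordinate $x+iy$, and let $N$ be a Riemannian manifold with Levi-Civita connection $\nabla$. A smooth map $u\colon\Delta\to N$ is {\it harmonic} if
\[
\tau(u):=\nabla_xu_x+\nabla_yu_y=0.
\]
A map to a Riemannian product is harmonic exactly when its components are. A smooth map $h$ from a complex manifold $X$ to $N$ is {\it pluriharmonic} if $h\circ f$ is harmonic for every holomorphic map $f\colon\Delta\to X$. By the chain rule this is the usual condition $\nabla^{1,0}\bar\partial h=0$.

\begin{lemma}\label{holomorphic}
If $N$ is K\"ahler, every holomorphic map $u\colon\Delta\to N$ is harmonic.
\end{lemma}

\begin{proof}
The complex structure $J$ is parallel, $\nabla$ is torsion free, and $u_y=Ju_x$. Therefore
\[
\nabla_yu_y=J\nabla_yu_x=J\nabla_xu_y=J^2\nabla_xu_x=-\nabla_xu_x.\qedhere
\]
\end{proof}

\section{Plurisubharmonicity of the squared distance}\label{distance}

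The next lemma is standard. We include its proof for completeness.

\begin{lemma}\label{convex}
Let $N$ be a Hadamard manifold with distance $d$. Then $F:=d^2$ is a $C^\infty$ function on the Riemannian product $N\times N$, and $\Hess F\geq0$.
\end{lemma}

\begin{proof}
By the Cartan--Hadamard theorem, $(z,v)\mapsto(z,\exp_zv)$ is a diffeomorphism from $TN$ onto $N\times N$. It pulls $F$ back to $|v|^2$, so $F$ is smooth.

A geodesic of $N\times N$ is a pair $(c_0(t),c_1(t))$ of geodesics of $N$, possibly constant. Let $s\mapsto\sigma(s,t)$, $0\leq s\leq1$, be the geodesic from $c_0(t)$ to $c_1(t)$. The same diffeomorphism shows that $\sigma$ is smooth. Put $S=\partial_s\sigma$ and $T=\partial_t\sigma$. Then $F(c_0(t),c_1(t))=\int_0^1|S|^2\,ds$, and the second variation formula for the energy reads
\[
\frac12\frac{d^2}{dt^2}F(c_0(t),c_1(t))
=\int_0^1\Big(|\nabla_sT|^2-\langle R(T,S)S,T\rangle\Big)ds
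+\Big[\langle\nabla_tT,S\rangle\Big]_{s=0}^{s=1}.
\]
The boundary term vanishes because $c_0$ and $c_1$ are geodesics. The integrand is non-negative because the sectional curvature is non-positive.
\end{proof}

\begin{proposition}\label{psh}
Let $X$ be a complex manifold, $N$ a K\"ahler Hadamard manifold, and $h\colon X\to N$ a pluriharmonic map. Then $\psi(\xi,w)=d(h(\xi),w)^2$ is a $C^\infty$ psh function on $X\times N$.
\end{proposition}

\begin{proof}
Smoothness follows from Lemma \ref{convex}. Let $(f,g)\colon\Delta\to X\times N$ be holomorphic. The map $h\circ f$ is harmonic by hypothesis, and $g$ is harmonic by Lemma \ref{holomorphic}. Hence $u:=(h\circ f,g)\colon\Delta\to N\times N$ satisfies $\tau(u)=0$. Since $\psi\circ(f,g)=F\circ u$, the chain rule and Lemma \ref{convex} give
\[
(\partial_x^2+\partial_y^2)\big(\psi\circ(f,g)\big)
=\Hess F(u_x,u_x)+\Hess F(u_y,u_y)+dF(\tau(u))\geq0.
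\]
Thus $\psi$ is subharmonic along every holomorphic disc.
\end{proof}

\section{When $\rho$ is reductive}\label{reductive}

\begin{proof}[Proof of Theorem \ref{main}]
Assume first that $\rho$ takes values in $G$. Let $h\colon\widetilde M\to\Omega$ be the map given by Theorem \ref{CSS}. By Proposition \ref{psh}, the function $\psi(\xi,w)=d(h(\xi),w)^2\geq0$ is smooth and psh on $\widetilde M\times\Omega$. It descends to $E$, because $h$ is equivariant and each $\rho(\gamma)$ is an isometry.

Choose a compact set $L\subset\widetilde M$ that projects onto $M$. For $c\geq 0$, the set $\{\psi\leq c\}\subset E$ is the image of
\[
\{(\xi,w)\in L\times\Omega: d(h(\xi),w)^2\leq c\}.
\]
The latter set is compact, since $h(L)$ is compact and closed $d$-bounded subsets of $\Omega$ are compact. So $\psi$ is an exhaustion function.

For general $\rho$, the subgroup $\rho^{-1}(G)$ is normal and of finite index in $\pi_1(M)$. It corresponds to a finite cover $M'$ of $M$, which is again compact K\"ahler. A completely reducible finite-dimensional representation stays completely reducible on a normal subgroup (Clifford \cite{Clifford}), so the restriction of $\rho$ to $\pi_1(M')$ is reductive. By the first case, $E'=M'\times_\rho\Omega$ has a smooth psh exhaustion function $\psi'\geq0$. The natural map $q\colon E'\to E$ is a finite unramified holomorphic covering. Hence
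\[
\psi(e):=\sum_{e'\in q^{-1}(e)}\psi'(e')
\]
is smooth and psh on $E$. It is an exhaustion function because $\{\psi\leq c\}\subset q(\{\psi'\leq c\})$.
\end{proof}

\begin{remark}
In the first case of the proof, the symmetry of $\Omega$, the K\"ahler condition on $M$ and the reductivity of $\rho$ served only to produce $h$. The same argument therefore proves the following. Let $M$ be a compact complex manifold, and let $\rho$ be an action of $\pi_1(M)$ by holomorphic isometries on a K\"ahler Hadamard manifold $N$. If there is a $\rho$-equivariant pluriharmonic map $\widetilde M\to N$, then $M\times_\rho N$ is weakly 1-complete.
\end{remark}

\end{document}
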